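\documentclass[reqno,12pt]{amsart}
\usepackage{amsfonts,amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}[section]
\newtheorem{rem}{Remark}[section]
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}
\begin{document}
\title[Local equilibrium for the GP equation at positive temperature]
{Local convergence to equilibrium for the Gross-Pitaevskii equation at positive temperature in infinite volume}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent
{\small {\bf Abstract}. We study the one dimensional stochastic Gross-Pitaevskii equation with space-time white noise, with an arbitrary nonnegative trapping potential or with no trap. We prove that every solution in a space-time rectangle, whatever its initial and boundary values, is exponentially close to the Gibbs measure inside the rectangle, in relative entropy. For a small dissipation $\gamma$, the rates in time and in space are both proportional to $\gamma$. The constants do not depend on the trap, and the chemical potential is arbitrary. Consequently, on the whole line, all solutions converge exponentially to the Gibbs measure, which is the only possible stationary law. The proof rests on a differential inequality for the entropy contained in an interval, in which the Hamiltonian part of the equation appears only through a boundary flux.}

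\section{Introduction}

The stochastic Gross-Pitaevskii equation describes a Bose gas in contact with a thermal cloud (see \cite{bbdbg}). In one space dimension it reads
\begin{equation}\label{eq:SGPE}
dX=(i+\gamma)\big(\p_x^2X-V(x)X+\eta X-|X|^2X\big)dt+\sqrt{2\gamma}\,dW ,
\end{equation}
where $V$ is the trap, $\eta$ the chemical potential, $\gamma>0$ the dissipation, and $\dot W$ a complex space-time white noise. The model is used to follow the approach to thermal equilibrium and to sample that equilibrium. In practice $\gamma$ is small, and the system may be much larger than its correlation length.

De Bouard, Debussche and Fukuizumi \cite{bdf1} treated $V(x)=x^2$. Starting from the Gibbs measure $\rho$ of \cite{btt}, they proved global existence for all data in $L^p(\R)$, $p\ge3$, and exponential convergence of the transition semigroup in $L^2(\rho)$. Their argument relies on the trap. Outside a bounded region the trap makes the energy convex, and the remaining part is handled as a bounded perturbation. For $\eta>0$, this gives a rate which vanishes exponentially with the width of the trap, and it gives nothing for $V=0$. They also remark that a coupling argument would give convergence from every initial datum, at a very small rate which is hard to make explicit. Later works on the model, or on its dissipative part, deal with higher dimensions and keep the trap \cite{bdf2,dft,mm}.

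Our purpose is to prove convergence to equilibrium in the thermodynamic limit, from all initial data, at a rate proportional to $\gamma$. We obtain it from a purely local estimate. Suppose only that $X$ solves \eqref{eq:SGPE} for $|x|<R$. Nothing is assumed on $X(0)$, nor on what happens for $|x|\ge R$. Then, for $\gamma\le 1$ and $t\ge1/\gamma$, the law of $X(t)$ on $[-r,r]$ has a relative entropy with respect to $\rho$ which is at most
$$
C(r/\gamma)^K\big(e^{-c\gamma t}+e^{-c\gamma(R-r)}\big),
$$
with $c,C,K$ depending only on $\eta$. The same holds for every polynomial nonlinearity which is defocusing at large amplitude, for instance a focusing cubic term stabilized by a quintic one.

Let us describe what is known in infinite volume. For reversible equations on the line, the dynamics and its reversible measures were studied by Iwata \cite{iw} and Funaki \cite{fu}, with ergodicity in the convex case. Existence of invariant measures for Ginzburg-Landau equations on unbounded domains, with a noise which is regular in space, was proved in \cite{eh,ro}. More recently, ergodicity was obtained for the real $\Phi^4_2$ and $\Phi^4_3$ dynamics at high temperature, by a pathwise contraction at small coupling \cite{dhyz}, and up to the critical temperature in \cite{bdw,crit}. All three works concern gradient dynamics. Equation \eqref{eq:SGPE} is not reversible and has no comparison principle. Moreover, during the relaxation time $1/\gamma$ it is close to a Hamiltonian equation, and Gronwall estimates on differences of solutions lose a factor $e^{C/\gamma}$. As far as we know, uniqueness of the stationary law of \eqref{eq:SGPE} on the whole line was not known for general $\eta$ and $\gamma$. Bounds which do not depend on the boundary values are known for \emph{norms} of solutions \cite{gv,mw}. Our estimate is of this type, but it identifies the \emph{law} of the solution.

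We never compare two solutions. Instead we follow the relative entropy $h_\ell(t)$ of the law of $X(t)$ on $[-\ell,\ell]$. This idea goes back to Holley and Stroock \cite{hs} for stochastic Ising models, and to Fritz \cite{fr} for lattice diffusions. For reversible one dimensional lattice models, exponential convergence is classical (see \cite{ze}). The new point here is a bound on the entropy flux through $\pm\ell$ which survives the continuum limit and includes the Hamiltonian part. It takes the form
$$
\frac1\gamma\,\p_th_\ell\le -I_\ell+C\Big(1+\frac1\gamma\Big)\sqrt{A_\ell\,\p_\ell h_\ell},
\qquad I_\ell\ge\int_0^\ell A_{\ell'}\,d\ell',
$$
where $I_\ell$ is a Fisher information. A superlinear inequality between $I$ and $h$ then makes the entropy come down from infinity, both in time and from the boundary. A logarithmic Sobolev inequality, uniform in the volume and in the trap, gives the exponential decay.

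The method is restricted to dimension one. In dimension three, the symmetry breaking proved in \cite{fss} for large $\eta$ rules out such a statement for all chemical potentials. We do not obtain the best constants, nor their dependence on $\eta$.

\section{Preliminaries and main results}

We identify $\C$ with $\R^2$, and write $z\cdot z'=\mathrm{Re}(z\bar z')$. We consider
\begin{equation}\label{eq:CGL}
dX=(i+\gamma)\big(\p_x^2X-VX-\nabla U(X)\big)dt+\sqrt{2\gamma}\,dW ,
\end{equation}
under the following assumptions.
\begin{itemize}
\item $\gamma>0$, and $V:\R\to[0,\infty)$ is continuous.
\item $U(z)=P(|z|^2)$, where $P$ is a real polynomial of degree $m\ge2$ with positive leading coefficient.
\item The real and imaginary parts of $W$ are independent cylindrical Wiener processes on $L^2(\R,\R)$, associated with a filtration $(\mathcal F_t)_{t\ge0}$.
\end{itemize}
Equation \eqref{eq:SGPE} corresponds to $U(z)=\frac14|z|^4-\frac\eta2|z|^2$.

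A \emph{solution in $[0,T]\times(-R,R)$} is an adapted process $X$, a.s. continuous on this set, which satisfies \eqref{eq:CGL} when tested against functions of $C_0^\infty(-R,R)$. No boundary condition, growth condition or moment bound is imposed. The values $T=\infty$ and $R=\infty$ are allowed.

The Gibbs measure is formally $e^{-S(u)}du$, with
$$
S(u)=\int\Big(\frac12|\p_xu|^2+\frac12V|u|^2+U(u)\Big)dx .
$$
For $n\in\N$, let $\rho^n$ be the probability measure on $C([-n,n],\C)$ whose density is proportional to $\exp\{-\int_{-n}^n(\frac12V|u|^2+U(u))dx\}$ with respect to the planar Brownian bridge vanishing at $\pm n$. A subscript $r$ on a measure denotes its marginal on $[-r,r]$.

\begin{prop}\label{prop:gibbs}
There is a probability measure $\rho$ on $C(\R,\C)$ such that, for each $r$, $\rho^n_r$ converges to $\rho_r$ in total variation as $n\to\infty$.
\end{prop}

We denote by $H(\nu|\mu)=\int\log\frac{d\nu}{d\mu}\,d\nu$ the relative entropy, by $\mathcal L_r(X(t))$ the law of the restriction of $X(t)$ to $[-r,r]$, and we set
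$$
\kappa=1+\frac1\gamma .
$$
Our main result is the following.

\begin{thm}\label{thm:local}
There exist $c,C,K>0$, depending only on $U$, with the following property. Let $r\ge1$ and $R\ge r+5$ be integers, and let $X$ be any solution of \eqref{eq:CGL} in $[0,T]\times(-R,R)$. Then, for $1/\gamma\le t\le T$,
\begin{equation}\label{main}
H\big(\mathcal L_r(X(t))\,\big|\,\rho_r\big)\le C(\kappa r)^K\Big(e^{-c\gamma t}+e^{-c(R-r)/\kappa}\Big).
\end{equation}
\end{thm}

Letting $R$ tend to infinity, we obtain the long time behavior on the line.

\begin{thm}\label{thm:line}
With constants depending only on $U$, every solution of \eqref{eq:CGL} in $[0,\infty)\times\R$ satisfies, for all $r\ge1$ and $t\ge1/\gamma$,
$$
\big|\mathcal L_r(X(t))-\rho_r\big|_{TV}\le C(\kappa r)^Ke^{-c\gamma t}.
$$
Every solution defined for all $(t,x)\in\R^2$, and every solution in $[0,\infty)\times\R$ whose law does not depend on time, has law $\rho$ at all times.
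\end{thm}

Thus, in any space of continuous functions in which \eqref{eq:CGL} defines a Markov semigroup, $\rho$ is the only possible invariant measure. For completeness, we check that the solutions in question exist for the cubic equation.

\begin{thm}\label{thm:exist}
Let $m=2$ and $\gamma>0$. For every $X_0\in C(\R,\C)$ there exists, on some probability space, a solution of \eqref{eq:CGL} in $[0,\infty)\times\R$ with $X(0)=X_0$. There also exists a solution whose law is $\rho$ at all times.
\end{thm}

\begin{rem}
For $\gamma\le1$, a window of length $r$ is close to equilibrium after a time of order $\gamma^{-1}\log(2r/\gamma)$, uniformly in the trap and in the initial datum. Similarly, an arbitrary adapted perturbation of the equation outside $(-R,R)$ is not felt beyond a distance of order $\gamma^{-1}\log(2r/\gamma)$. For $V(x)=x^2$, Theorem \ref{thm:line} applies to the solutions of \cite{bdf1}, which are continuous for $t>0$. In particular, their invariant measure is $\rho$.
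\end{rem}

From now on, $c,C,K$ denote positive constants which depend only on $U$ and may change from line to line. Note that $\nabla^2U\ge-C$, and that
\begin{equation}\label{split}
U=U_0+U_1,\qquad U_0\ \mbox{convex},\quad U_1\ \mbox{bounded},
\end{equation}
as is seen by taking $U_0=\max(U,C)$. We fix $c_0>0$ so small that $U-c_0|z|^4$ satisfies the same assumptions as $U$.

We will use the following classical facts, for a probability measure $\mu=e^{-\Phi}du$ on a convex subset of a Euclidean space. We write $I(\nu|\mu)=\int|\nabla\log\frac{d\nu}{d\mu}|^2d\nu$.
\begin{itemize}
\item[(F1)] If $\Phi=\Phi_0+\Phi_1$ with $\nabla^2\Phi_0\ge a>0$ and $|\Phi_1|\le b$, then $H(\nu|\mu)\le\sigma I(\nu|\mu)$ for all $\nu$, with $\sigma=e^{2b}/(2a)$. Every $1$-Lipschitz function $\varphi$ then has Gaussian tails around its mean, with variance parameter $2\sigma$, and $|\int\varphi\,d\nu-\int\varphi\,d\mu|^2\le4\sigma H(\nu|\mu)$. See \cite[Chapter 5]{bgl}.
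\item[(F2)] If $\nabla^2\Phi\ge-a$, then $H(\nu|\mu)\le W_2\sqrt{I(\nu|\mu)}+\frac a2W_2^2$, where $W_2$ is the quadratic Wasserstein distance between $\nu$ and $\mu$. This is the HWI inequality of \cite{ov}.
\item[(F3)] For a positive kernel $\K$, let
$$\Delta(\K)=\sup_{\xi,\xi',\zeta,\zeta'}\log\frac{\K(\xi,\zeta)\K(\xi',\zeta')}{\K(\xi,\zeta')\K(\xi',\zeta)}.$$
If $\K_1\K_2$ is the composition of two kernels with respect to a positive measure, then $\Delta(\K_1\K_2)\le\tanh(\Delta(\K_1)/4)\Delta(\K_2)$. See \cite{bi}.
\end{itemize}

The paper is organized as follows. Section 3 contains estimates on lattice Gibbs measures, uniform in the mesh, and the proof of Proposition \ref{prop:gibbs}. In Section 4 we approximate an arbitrary local solution by a finite dimensional diffusion, and we compute its entropy balance. An a priori bound on the entropy is proved in Section 5, and Theorems \ref{thm:local} and \ref{thm:line} in Section 6. Section 7 is devoted to Theorem \ref{thm:exist}. The convergence of the approximation is checked in the Appendix.

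\section{Lattice Gibbs measures}

Let $\eps=2^{-j}$ be small, and let $\Delta_\eps$ be the discrete Laplacian on $\eps\Z$. On a lattice, large boundary values are not damped uniformly. We therefore confine the field to the disc
$$
\D=\{|z|\le M\},\qquad M=K_0/\eps,
$$
where $K_0=K_0(U)$ is fixed in the proof of Lemma \ref{lem:moments}. For an interval $J=[a,b]$ with endpoints in $\eps\Z$, set
$$
S_J(u)=\sum_{a\le x<b}\frac{|u_{x+\eps}-u_x|^2}{2\eps}+\eps\sum_{a<x<b}\Big(\frac12V(x)|u_x|^2+U(u_x)\Big).
$$
Given $\xi,\zeta\in\D$, let $\K_J(\xi,\zeta)$ be the integral of $e^{-S_J}$ over the interior variables $u_x\in\D$, with $u_a=\xi$ and $u_b=\zeta$. Let $\rho_J^{\xi,\zeta}$ be the corresponding probability measure. These measures are Markov in $x$, and the kernel of the union of two adjacent intervals is the composition of their kernels. Gradients are taken for the scalar product $\eps\sum_xu_x\cdot v_x$, so that their components are $D_x=\eps^{-1}\nabla_{u_x}$. In the interior of $J$,
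$$
D_xS_J=-\Delta_\eps u_x+V(x)u_x+\nabla U(u_x).
$$
We omit the subscript $J$ in this expression.

\begin{lem}\label{lem:moments}
Let $J$ have length $r\le1$, and let $x$ be at distance at least $r/4$ from its endpoints. Then $\int|u_x|^4d\rho_J^{\xi,\zeta}\le Cr^{-4}$ for all $\xi,\zeta\in\D$. The same bound holds if $U$ is replaced by $U-c_0|z|^4$ at an arbitrary set of sites.
\end{lem}

\begin{proof}
We first remove the constraint $u_x\in\D$ at the interior sites. Let $\bar u_x$ be the mean of $u_x$ under the resulting measure. By \eqref{split} and (F1), applied with the discrete $H^1_0(J)$ norm, each $u_x-\bar u_x$ has Gaussian tails with variance parameter at most $C$. Since $D_xS$ has mean zero,
$$
\Delta_\eps\bar u_x=V(x)\bar u_x+\E\,\nabla U(u_x).
$$
We have $z\cdot\nabla U(z)\ge c|z|^{2m}-C$ and $|\nabla^2U(z)|\le C(1+|z|)^{2m-2}$. Hence $\bar u_x\cdot\E\,\nabla U(u_x)\ge c|\bar u_x|^4-C$, and the function $\varphi=|\bar u|^2$ satisfies
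\begin{equation}\label{KO}
\Delta_\eps\varphi\ge2\bar u\cdot\Delta_\eps\bar u\ge c\varphi^2-C,\qquad\varphi(a),\varphi(b)\le M^2 .
\end{equation}
At a point where $\varphi$ reaches its maximum over the interior sites, $\Delta_\eps\varphi\le2M^2\eps^{-2}$. Therefore $\varphi\le CK_0\eps^{-2}$ in the interior. We fix $K_0\ge1$ so large that this is at most $M^2/4$. The Gaussian tails then show that all the $u_x$ belong to $\D$ with probability at least $1/2$. So it suffices to bound the moments without the constraint.

For $B$ large, the function
$$
\Phi(x)=B\big(1+(x-a+\eps)^{-2}+(b-x+\eps)^{-2}\big)
$$
satisfies $\Delta_\eps\Phi\le c\Phi^2-C$ in the interior, and $\Phi\ge M^2$ at $a$ and $b$. By \eqref{KO} and the maximum principle, $\varphi\le\Phi$, which gives the bound. Only properties shared by $U$ and $U-c_0|z|^4$ have been used.
\end{proof}

\begin{lem}\label{lem:ratio}
If $J$ has length $r$, then $\Delta(\K_J)\le\vartheta(r)$, where $\vartheta(r)=Cr^{-2m}$ for $r\le1$ and $\vartheta(r)=Ce^{-cr}$ for $r>1$.
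\end{lem}

\begin{proof}
By (F3), it is enough to consider $r\le1$. For a single bond, $\Delta(\K_J)\le4M^2/\eps\le C\eps^{-3}$. By (F3) again, this settles the case $r\le C\eps$.

Otherwise, choose sites $a<a'<b'<b$ with gaps at least $r/4$. By Lemma \ref{lem:moments}, there is $L=C/r\le M/2$ such that $|u_{a'}|,|u_{b'}|\le L$ with probability at least $1/2$ under every $\rho_J^{\xi,\zeta}$. So, up to a factor between $1$ and $2$, we may impose this restriction in the integral defining $\K_J(\xi,\zeta)$. For $|y|,|z|\le L$, write
$$
\K_{[a',b']}(y,z)=Z\,e^{-\alpha|y|^2-\alpha'|z|^2+\beta\,y\cdot z}\;\E\Big[1_{\{\omega_x\in\D\ \forall x\}}\,e^{-\eps\sum_xU(\omega_x)}\Big],
$$
where $\omega$ is the Gaussian bridge from $y$ to $z$ associated with $-\Delta_\eps+V$, and $Z,\alpha,\alpha',\beta$ do not depend on $y,z$. Since $V\ge0$, the maximum principle gives $0\le\beta\le4/r$, $|\E\,\omega_x|\le L$ and $\E|\omega_x-\E\,\omega_x|^2\le2$. In particular the indicator equals $1$ with probability at least $1/2$. By Jensen's inequality, the expectation lies between $e^{-CL^{2m}}$ and $C$. Hence $\K_{[a',b']}(y,z)$ is a function of $y$ times a function of $z$, up to a factor whose logarithm is bounded by $C(L^2/r+L^{2m})\le Cr^{-2m}$. After integration in $y$ and $z$, the same is true of $\K_J(\xi,\zeta)$.
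\end{proof}

We will use this lemma in the following form. Suppose that the joint density of two groups of variables is a function of the first group, times a function of the second, times one or two kernels of intervals of length $r$ joining them. Then
\begin{equation}\label{decouple}
e^{-2\vartheta(r)}\le\frac{\mbox{joint density}}{\mbox{product of the two marginal densities}}\le e^{2\vartheta(r)} .
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:gibbs}]
As $\eps\to0$, the piecewise linear interpolation of $\rho^{0,0}_{[-n,n]}$ converges in law to $\rho^n$. Indeed, its Gaussian part is a sampled Brownian bridge, and the density is uniformly bounded and converges. For $n'\ge n>r$, the marginal on $[-r,r]$ of $\rho^{0,0}_{[-n',n']}$ is a mixture of those of $\rho^{\xi,\zeta}_{[-n,n]}$. By Lemma \ref{lem:ratio}, the densities of the latter agree up to a factor $e^{\pm4\vartheta(n-r)}$. Letting $\eps\to0$, we get
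$$e^{-4\vartheta(n-r)}\rho^n_r\le\rho^{n'}_r\le e^{4\vartheta(n-r)}\rho^n_r .$$
So the marginals converge in total variation, and their limits are consistent.
\end{proof}

The next lemma is a form of the quasi-factorization of entropy of Cesi \cite{ce}.

\begin{lem}\label{lem:twoblock}
Let $\mu$ be the law of a pair of variables, with density $p$ with respect to the product of its marginals. Assume $|p-1|\le\theta\le1/2$. For a probability measure $\nu$, let $H_1,H_2$ be the relative entropies of its marginals with respect to those of $\mu$. Then $H_1+H_2\le(1+2\theta)H(\nu|\mu)$.
\end{lem}

\begin{proof}
Let $f_1,f_2$ be the relative densities of the marginals. By Pinsker's inequality,
$$
\int f_1f_2\,d\mu=1+\iint(f_1-1)(f_2-1)(p-1)\,d\mu_1d\mu_2\le1+\theta(H_1+H_2).
$$
The variational formula for the entropy gives
$$H(\nu|\mu)\ge H_1+H_2-\log\int f_1f_2\,d\mu\ge(1-\theta)(H_1+H_2).\qedhere$$
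\end{proof}

\begin{prop}\label{prop:LSI}
For all $J$, $\xi$, $\zeta$ and $\nu$, we have $H(\nu|\rho_J^{\xi,\zeta})\le C\,I(\nu|\rho_J^{\xi,\zeta})$.
\end{prop}

\begin{proof}
We use the bisection method of \cite{ce}. Let $\sigma(L)$ be the best constant for intervals of length at most $L$. By (F1), $\sigma(L)\le Ce^{CL}$.

Let $L$ be large, and let $J=[0,L']$ (after a translation) with $L<L'\le3L/2$. Set $x_j=\lfloor L'/2\rfloor+j\lfloor\sqrt L\rfloor$, for $0\le j\le j_0:=\lfloor\sqrt L/4\rfloor$. For $1\le j\le j_0$, the intervals $[0,x_j]$ and $[x_{j-1},L']$ have length at most $L$. Apply Lemma \ref{lem:twoblock} to the groups $(u_x)_{x\ge x_j}$ and $(u_x)_{x\le x_{j-1}}$. By \eqref{decouple}, we may take $\theta=Ce^{-c\sqrt L}$. Writing $H$ and $I$ for the entropy and the Fisher information of $\nu$, we obtain
$$
(1-2\theta)H\le(H-H_1)+(H-H_2)\le\sigma(L)\,(I+I_j).
$$
Here we used that $H-H_1$ and $H-H_2$ are averages of conditional entropies on the two intervals, and $I_j$ denotes the contribution to $I$ of the sites in $(x_{j-1},x_j)$. Since $\sum_jI_j\le I$, averaging over $j$ gives
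$$
\sigma(3L/2)\le(1-2\theta)^{-1}(1+1/j_0)\,\sigma(L).
$$
The product of these factors along a geometric sequence of lengths converges, so $\sigma$ is bounded.
\end{proof}

We now fix integers $R$ and $n\ge R+2$, and we let $\mu=\rho^{0,0}_{[-n,n]}$. For $\ell\in\eps\N$ with $0<\ell\le R-1$, let $\Lambda_\ell=[-\ell,\ell]\cap\eps\Z$. Given a probability measure $\nu$ on $\D^{\Lambda_{R-1}}$, we denote by $\nu_\ell,\mu_\ell$ the marginals on $\Lambda_\ell$, and by $\E_\nu[\,\cdot\,|\Lambda_\ell]$ the conditional expectation given $(u_x)_{x\in\Lambda_\ell}$. We set
$$
h_\ell=H(\nu_\ell|\mu_\ell),\qquad g^\ell_x=D_x\log\frac{d\nu_\ell}{d\mu_\ell},\qquad I^\circ_\ell=\eps\sum_{|x|<\ell}\E_\nu|g_x^\ell|^2 .
$$
The entropy $h_\ell$ is nondecreasing in $\ell$, and we write $\p h_\ell=(h_{\ell+\eps}-h_\ell)/\eps$.

\begin{lem}\label{lem:static}
The following inequalities hold whenever all the indices are at most $R-1$.

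{\rm(i)} There is an integer $s=s(U)$ such that $h_\ell\le CI^\circ_{\ell+s}+\frac18h_{\ell+s}$.

{\rm(ii)} For $\lambda>0$, $N\ge1$ and $\ell<\ell'\le N$, with $C_\lambda$ depending only on $\lambda$ and $U$,
$$
h_\ell^{3/2}\le\lambda h_{\ell'}^{3/2}+C_\lambda\big(N^{1/2}I^\circ_{\ell'}+N^{3/2}+(\ell'-\ell)^{-3m}\big).
$$

{\rm(iii)} For $y=\pm(\ell+\eps)$, we have $\E_\nu\big|\E_\nu[u_y|\Lambda_\ell]-\E_\mu[u_y|\Lambda_\ell]\big|^2\le C\eps^2\,\p h_\ell$.
\end{lem}

\begin{proof}
For $\ell'>\ell$, let $\tilde\nu$ be the measure on $\D^{\Lambda_{\ell'}}$ obtained by drawing $(\xi,\zeta)=(u_{-\ell'},u_{\ell'})$ from $\nu$, and then the interior variables from $\rho^{\xi,\zeta}_{[-\ell',\ell']}$. By the chain rule,
\begin{equation}\label{chain}
h_{\ell'}=H(\nu_{\ell'}|\tilde\nu)+H(\tilde\nu|\mu_{\ell'}).
\end{equation}
The first term is the average of the conditional entropies given the boundary values. The second is the relative entropy of the boundary values.

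(i) Take $\ell'=\ell+s$, with $s$ so large that $e^{2\vartheta(s)}-1\le1/16$. Apply Lemma \ref{lem:twoblock} to the groups $(u_x)_{x\in\Lambda_\ell}$ and $(u_{\pm\ell'})$. This gives $h_\ell+H(\tilde\nu|\mu_{\ell'})\le\frac98h_{\ell'}$, that is $h_\ell\le H(\nu_{\ell'}|\tilde\nu)+\frac18h_{\ell'}$. Proposition \ref{prop:LSI} bounds $H(\nu_{\ell'}|\tilde\nu)$ by $CI^\circ_{\ell'}$.

(ii) By \eqref{decouple}, $\tilde\nu_\ell\le e^{2\vartheta(\ell'-\ell)}\mu_\ell$. Hence
$$
h_\ell\le H(\nu_{\ell'}|\tilde\nu)+2\vartheta(\ell'-\ell).
$$
Let $|u|_q^q=\eps\sum_{|x|<\ell'}|u_x|^q$. We apply (F2) to the conditional measures, bound $W_2$ by second moments, and average over the boundary values. We find
$$
H(\nu_{\ell'}|\tilde\nu)\le\mathcal W\sqrt{I^\circ_{\ell'}}+C\mathcal W^2,\qquad\mathcal W^2=2\E_\nu|u|_2^2+2\E_{\tilde\nu}|u|_2^2 .
$$
By Jensen's inequality, $\log\E_\mu e^{c_0|u|_4^4}$ is at most the mean of $c_0|u|_4^4$ under the measure proportional to $e^{c_0|u|_4^4}\mu$. This mean is at most $CN$, by Lemma \ref{lem:moments} applied to unit intervals. The variational formula and \eqref{chain} then give $\E_\nu|u|_4^4+\E_{\tilde\nu}|u|_4^4\le C(N+h_{\ell'})$. Thus $\mathcal W^2\le CN^{1/2}(N+h_{\ell'})^{1/2}$, and
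$$
h_\ell\le C\big(N(N+h_{\ell'})\big)^{1/4}\sqrt{I^\circ_{\ell'}}+C\big(N(N+h_{\ell'})\big)^{1/2}+C(\ell'-\ell)^{-2m}.
$$
We raise this to the power $3/2$ and use Young's inequality.

(iii) Let $y=\ell+\eps$; the other case is symmetric. Under $\mu$, the conditional density of $z=u_y$ given $\Lambda_\ell$ is proportional to
$$
e^{-|z-u_\ell|^2/2\eps}\,e^{-\eps(\frac12V(y)|z|^2+U(z))}\,\K_{[y,n]}(z,0).
$$
By Lemma \ref{lem:ratio}, the last factor is a constant multiple of $\K_{[y,y+1]}(z,0)$, up to a factor $e^{\pm C}$. Replacing $U$ by $U_0$ costs another such factor, and makes this kernel log-concave in $z$ by Pr\'ekopa's theorem. So (F1) applies with $\sigma\le C\eps$. The left hand side of (iii) is therefore at most $C\eps$ times the average conditional entropy of $u_y$ given $\Lambda_\ell$. By the chain rule, this average is at most $h_{\ell+\eps}-h_\ell$.
\end{proof}

\section{Finite dimensional approximation and entropy balance}

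Let $X$ be a solution in $[0,T]\times(-R,R)$, with $T<\infty$. Choose $\chi\in C_0^\infty(-R,R)$ equal to $1$ for $|x|\le R-\frac12$. Then $Y=\chi X$ is continuous on $[0,T]\times\R/2R\Z$, and
\begin{equation}\label{eq:Y}
dY=(i+\gamma)\big(\p_x^2Y-1_{\{|x|\le R-1\}}(VY+\nabla U(Y))+F_0+\p_xF_1\big)dt+\sqrt{2\gamma}\,\chi\,dW,
\end{equation}
where
$$F_0=\chi''X-1_{\{|x|>R-1\}}\chi\,(VX+\nabla U(X)),\qquad F_1=-2\chi'X .$$
We regard $F_0$ and $F_1$ as given adapted processes. They vanish for $|x|\le R-1$.

We discretize \eqref{eq:Y} on $\eps\Z/2R\Z$. Let $B_x=\eps^{-1/2}W(1_{[x,x+\eps)})$; these are independent planar Brownian motions. Let $\theta$ be a smooth function on $\D$, with values in $[0,1]$, equal to $1$ for $|z|\le3M/4$ and to $0$ near $\p\D$. For $x\in\Lambda_{R-1}$ we set
\begin{equation}\label{eq:lattice}
dY^\eps_x=\Big(-\big(\gamma+i\theta(Y_x^\eps)\big)D_xS(Y^\eps)+\frac i\eps\nabla\theta(Y^\eps_x)\Big)dt+\sqrt{2\gamma/\eps}\,dB_x ,
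\end{equation}
with normal reflection on $\p\D$. At the other sites we set
$$
dY^\eps_x=(i+\gamma)\big(\Delta_\eps Y^\eps+F_0+\nabla_\eps F_1\big)(x)\,dt+\sqrt{2\gamma/\eps}\,\chi(x)\,dB_x ,
$$
where $\nabla_\eps$ is the forward difference. The initial value $Y^\eps_x(0)$ is the projection of $Y(0,x)$ on the disc of radius $M/2$, plus an independent variable which is uniform in the disc of radius $\eps$. This system has Lipschitz coefficients, hence a unique global solution.

\begin{lem}\label{lem:approx}
As $\eps\to0$, $\sup_{t\le T}\max_x|Y_x^\eps(t)-Y(t,x)|$ tends to $0$ in probability.
\end{lem}

The proof is given in the Appendix. We now apply the notation of Section 3 to the law $\nu$ of $(Y^\eps_x(t))_{x\in\Lambda_{R-1}}$, and we use the time variable $\tau=\gamma t$. We also denote by $\nu_\ell$ the Lebesgue density of this marginal. For $x\in\Lambda_\ell$, define
$$
a^\ell_x=D_x\log\nu_\ell+\E_\nu[D_xS|\Lambda_\ell],
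$$
and
$$
I_\ell=\eps\sum_{|x|\le\ell}\E_\nu|a^\ell_x|^2,\qquad A_\ell=\E_\nu|a^\ell_\ell|^2+\E_\nu|a^\ell_{-\ell}|^2 .
$$
For $|x|<\ell$ we have $a_x^\ell=g_x^\ell$. Moreover, $a_x^{\ell'}=\E_\nu[a_x^\ell|\Lambda_{\ell'}]$ for $|x|\le\ell'\le\ell$. Hence
\begin{equation}\label{IA}
I_\ell\ge I^\circ_\ell,\qquad I_\ell\ge\eps\sum_{0<\ell'\le\ell}A_{\ell'} .
\end{equation}

\begin{prop}\label{prop:balance}
For $\ell\le R-2$, the function $h_\ell$ is absolutely continuous in $\tau$, and
\begin{equation}\label{balance}
\frac{dh_\ell}{d\tau}\le-I_\ell+C\kappa\sqrt{A_\ell\,\p h_\ell}.
\end{equation}
Moreover $h_\ell\le C_*\eps^{-2m-2}$ for $t\le T$, where $C_*$ may depend on $U,V,\gamma,n,T$, but not on $\eps$.
\end{prop}

\begin{proof}
By It\^o's formula, $\nu_\ell$ solves a Fokker-Planck equation on the product of discs $\D^{\Lambda_\ell}$, with a no-flux boundary condition. Its drift is the conditional expectation, given $\Lambda_\ell$, of the drift in \eqref{eq:lattice}. This drift is bounded, and so is the initial density. Duhamel's formula for the Neumann heat semigroup shows that $\nu_\ell$ is the variational solution, which belongs to $L^2(0,T;H^1)$. The computation below is then justified by testing the equation against $\log(\delta+d\nu_\ell/d\mu_\ell)$ and letting $\delta\to0$.

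Let $e^{-S_\ell}$ be the density of $\mu_\ell$, so that $D_xS_\ell=\E_\mu[D_xS|\Lambda_\ell]$. Omitting the superscript $\ell$, set
$$
b_x=g_x-a_x=\E_\mu[D_xS|\Lambda_\ell]-\E_\nu[D_xS|\Lambda_\ell].
$$
Then $b_x=0$ for $|x|<\ell$. For $x=\pm\ell$, with $y=\pm(\ell+\eps)$,
$$
b_x=\eps^{-2}\big(\E_\nu[u_y|\Lambda_\ell]-\E_\mu[u_y|\Lambda_\ell]\big).
$$
The probability current at the site $x$ is $\nu_\ell$ times
$$
-\gamma a_x+i\theta(u_x)b_x+\frac i\eps\,e^{S_\ell}\,\nabla_{u_x}\big(\theta(u_x)e^{-S_\ell}\big).
$$
The last term, multiplied by $e^{-S_\ell}$, is divergence free in $u_x$ and vanishes near $\p\D$. So it does not contribute to the derivative of the entropy. Since $g_x=a_x+b_x$ and $b_x\cdot ib_x=0$, we obtain
\begin{align}
\frac{dh_\ell}{dt}&=\eps\sum_{|x|\le\ell}\E_\nu\big[g_x\cdot(-\gamma a_x+i\theta b_x)\big]\nonumber\\
&=-\gamma I_\ell+\eps\sum_{x=\pm\ell}\E_\nu\big[a_x\cdot(-\gamma+i\theta)b_x\big].\label{identity}
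\end{align}
By Lemma \ref{lem:static} (iii), $\eps^2\E_\nu|b_x|^2\le C\p h_\ell$. The Cauchy-Schwarz inequality now gives \eqref{balance}.

For the last assertion, note that $|b_x|\le2M\eps^{-2}$ and $I_\ell\ge\eps A_\ell$. So \eqref{identity} implies $dh_\ell/dt\le C_*\eps^{-5}$. At time $0$, the density of each variable, given the others, is at most $\eps^{-2}$, while $|S_{[-n,n]}|\le C_*\eps^{-2m}$. Hence $h_\ell(0)\le C_*\eps^{-2m-2}$.
\end{proof}

In what follows, $\int\cdots d\ell$ stands for the sum $\eps\sum_\ell$ over the range under consideration.

\begin{lem}\label{lem:weight}
Let $0<\ell_0<N\le R-2$. Let $w$ be a positive function on the lattice points of $[\ell_0,N)$, and let $\Omega(\ell)=\eps\sum_{\ell\le\ell'<N}w(\ell')$. Suppose that $q\ge w^2/\Omega$ on $[\ell_0,N)$, and set $q(N)=0$. Then
$$
\frac d{d\tau}\int wh_\ell\,d\ell\le-\frac12\int wI_\ell\,d\ell+C\kappa^2\sum_{\ell_0<\ell\le N}\big(q(\ell-\eps)-q(\ell)\big)h_\ell .
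$$
\end{lem}

\begin{proof}
Since $\p h_\ell\ge0$, we have
$$C\kappa w\sqrt{A_\ell\p h_\ell}\le\frac12\Omega A_\ell+C\kappa^2q\,\p h_\ell .$$
By \eqref{IA}, $\int\Omega A_\ell\,d\ell\le\int wI_\ell\,d\ell$. It remains to sum $\int q\,\p h_\ell\,d\ell$ by parts, and to discard the nonpositive term $-q(\ell_0)h_{\ell_0}$.
\end{proof}

\section{An a priori bound on the entropy}

We first show that the entropy is bounded away from the initial time and from the boundary, whatever the solution $X$.

\begin{prop}\label{prop:apriori}
If $\eps$ is small enough, depending on $U,V,\gamma,n,T$, then
$$
h_\ell\le C(\kappa\ell)^K\qquad\mbox{for}\quad1\le\ell\le R-3,\quad1\le\tau\le\gamma T .
$$
\end{prop}

\begin{proof}
Let $2\le N\le R-2$ be an integer, let $k=6m+6$, and write $d=N-\ell$ for $\ell\in[\eps,N)$. Set
$$
\HH=\int d^kh_\ell\,d\ell,\qquad\mathcal N=\int d^kh_\ell^{3/2}\,d\ell,\qquad\mathcal I=\int d^kI_\ell\,d\ell .
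$$
For $w=d^k$ we have $\Omega\ge d^{k+1}/(k+1)$, so Lemma \ref{lem:weight} applies with $q=(k+1)d^{k-1}$. The term $\ell=N$ is at most $C\kappa^2\eps^{k-1}h_N$. It is less than $1$ for small $\eps$, by the last assertion of Proposition \ref{prop:balance}. Thus
\begin{equation}\label{ap1}
\frac{d\HH}{d\tau}\le-\frac12\mathcal I+C\kappa^2\int d^{k-2}h_\ell\,d\ell+1 .
\end{equation}

Next we compare $\mathcal N$ and $\mathcal I$. The term $d=\eps$ of $\mathcal N$ is less than $1$ for the same reason. For $d\ge2\eps$, we apply Lemma \ref{lem:static} (ii) with $\ell'=\ell+\eps\lfloor d/2\eps\rfloor$. Then $\ell'-\ell\ge d/3$ and $N-\ell'\ge d/2$, and the map $\ell\mapsto\ell'$ is at most two-to-one. Multiplying by $d^k$ and summing, we get
$$
\mathcal N\le2^{k+1}\lambda\,\mathcal N+C_\lambda\big(N^{1/2}\mathcal I+N^{k+3}\big).
$$
Since $\mathcal N$ is finite, the choice $\lambda=2^{-k-2}$ yields
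\begin{equation}\label{ap2}
\mathcal I\ge cN^{-1/2}\mathcal N-CN^{k+3}.
\end{equation}
By Young's inequality,
$$
C\kappa^2d^{k-2}h_\ell\le\frac c4N^{-1/2}d^kh_\ell^{3/2}+C\kappa^6Nd^{k-6},
$$
and by H\"older's inequality, $\HH^{3/2}\le N^{(k+1)/2}\mathcal N$. Inserting these bounds and \eqref{ap2} in \eqref{ap1}, we obtain
$$
\frac{d\HH}{d\tau}\le-cN^{-K}\HH^{3/2}+C\kappa^6N^K .
$$
Therefore $\HH\le C(\kappa N)^K$ for $\tau\ge1$, independently of $\HH(0)$. Since $h_\ell$ is nondecreasing, $h_{N-1}\le C\HH$. We conclude by taking $N=\lceil\ell\rceil+1$.
\end{proof}

\section{Convergence to equilibrium}

\begin{proof}[Proof of Theorem \ref{thm:local}]
We may assume that $T$ is finite. Let $N=R-3$, so that $N\ge r+2$. Let $\delta=c_1/\kappa$, where $c_1\le1/s$ is a small constant to be chosen, and $s$ is given by Lemma \ref{lem:static} (i). For $\ell\in[r,N)$, set
$$
w(\ell)=e^{-\delta(\ell-r)}\min(1,N-\ell),\qquad\HH=\int wh_\ell\,d\ell,
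$$
and let
$$
\mathcal B=e^{-\delta(N-r)}\sup_{1\le\tau\le\gamma T}h_N .
$$
Keeping in the sum $\Omega(\ell)$ only the $\ell'$ within distance $\frac12\min(N-\ell,1/\delta)$ of $\ell$, we find $\Omega\ge c\,w\min(N-\ell,1/\delta)$. So we may take
$$
q(\ell)=C\big(\delta e^{-\delta(\ell-r)}+e^{-\delta(N-r)}\big),\qquad\ell\in[r,N),
$$
in Lemma \ref{lem:weight}. Note that $w(\ell)=e^{-\delta(\ell-r)}$ for $\ell\le N-1$, and that $h_\ell\le h_N$. We obtain, for $\tau\ge1$,
\begin{equation}\label{cv1}
\frac{d\HH}{d\tau}\le-\frac12\int wI_\ell\,d\ell+C\kappa^2\delta^2\HH+C\kappa^2\mathcal B .
\end{equation}

For $r\le\ell\le N-s-1$, we have $w(\ell)=e^{\delta s}w(\ell+s)\le e\,w(\ell+s)$. For these values of $\ell$ we use Lemma \ref{lem:static} (i) and \eqref{IA}. The other values contribute at most $C\mathcal B$ to $\HH$. Hence
$$
\HH\le C\int wI_\ell\,d\ell+\frac e8\HH+C\mathcal B ,
$$
and $\int wI_\ell\,d\ell\ge c\HH-C\mathcal B$. Since $\kappa\delta=c_1$, we may choose $c_1$ so small that \eqref{cv1} becomes
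$$
\frac{d\HH}{d\tau}\le-c\HH+C\kappa^2\mathcal B .
$$
By Proposition \ref{prop:apriori},
$$
\HH(1)\le C\int e^{-\delta(\ell-r)}(\kappa\ell)^Kd\ell,\qquad\mathcal B\le C(\kappa R)^Ke^{-\delta(N-r)} .
$$
After increasing $K$, these quantities are bounded by $C(\kappa r)^K$ and by $C(\kappa r)^Ke^{-\delta(R-r)/2}$ respectively. Finally $h_r\le C\HH$, because $w\ge c$ on $[r,r+1]$. We have proved that, for $1/\gamma\le t\le T$ and $\eps$ small,
$$
H(\nu_r|\mu_r)\le C(\kappa r)^K\big(e^{-c\gamma t}+e^{-c(R-r)/\kappa}\big).
$$

Let now $\eps\to0$. After piecewise linear interpolation, $\nu_r$ converges weakly to $\mathcal L_r(X(t))$ by Lemma \ref{lem:approx}, and $\mu_r$ converges weakly to $\rho_r^n$. The relative entropy is jointly lower semicontinuous, so the same bound holds for $H(\mathcal L_r(X(t))|\rho^n_r)$. The constants do not depend on $n$. We let $n\to\infty$ and use Proposition \ref{prop:gibbs} and lower semicontinuity once more. This proves \eqref{main}.
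\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:line}]
A solution on the line is a solution in every rectangle. The first assertion follows by letting $R\to\infty$ in \eqref{main} and using Pinsker's inequality. If $X$ is defined for all times, we apply it to $X(t_0+\cdot)$ and let $t_0\to-\infty$. If the law of $X(t)$ does not depend on $t$, we let $t\to\infty$.
\end{proof}

\begin{rem}
The complex structure was used only through the antisymmetry of the multiplication by $i$. The same proofs apply to fields with values in $\R^p$, with $i$ replaced by any antisymmetric matrix, the constants then depending also on $p$ and on this matrix. This covers spinor condensates with a rotation invariant interaction, and the stochastic Allen-Cahn equation.
\end{rem}

\section{Global existence in the cubic case}

\begin{proof}[Proof of Theorem \ref{thm:exist}]
We use the local energy estimate of Ginibre and Velo \cite{gv}. Let
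$$Z(t)=\sqrt{2\gamma}\int_0^te^{(t-t')(i+\gamma)\p_x^2}dW(t'),$$
which is a.s. continuous on $[0,\infty)\times\R$. Then $X=v+Z$ is a solution if and only if
\begin{equation}\label{eq:v}
\p_tv=(i+\gamma)\big(\p_x^2v-V(v+Z)-\nabla U(v+Z)\big).
\end{equation}
Let $v_n$ be the local solution of \eqref{eq:v} on $(-n,n)$, with Dirichlet conditions and with a truncation of $X_0$ as initial datum. Let $\varphi\in C_0^\infty(-n,n)$ be real valued, or $\varphi=1$. We multiply the equation by $\varphi^4\bar v_n$ and use Young's inequality. For $t\le T$, we get
$$
\frac d{dt}\int\varphi^4|v_n|^2dx+c'\int\varphi^4\big(|\p_xv_n|^2+|v_n|^4\big)dx\le C',
$$
where $c'>0$ depends on $U$ and $\gamma$, and $C'$ depends also on $\varphi$ and on the suprema of $V$ and $|Z|$ over the support of $\varphi$.

Hence $v_n$ is locally bounded in $L^\infty_tL^2_x\cap L^2_tH^1_x$, and therefore in $L^6_{t,x}$. It follows that $(\p_t-(i+\gamma)\p_x^2)(\varphi v_n)$ is bounded in $L^2_{t,x}$. So $\varphi v_n$ is the sum of the linear evolution of its initial value and of a function bounded in $L^\infty_tH^1_x\cap H^1_tL^2_x$. With $\varphi=1$, this shows that $v_n$ is global. With a fixed compactly supported $\varphi$, it shows that the $v_n$ are locally bounded and equicontinuous. The laws of $(v_n+Z,W)$ are thus tight, and any limit point gives a solution.

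The same estimates hold for any solution $X$, starting from any time $t_0$. By Theorem \ref{thm:line}, the laws of $X(t_0)$ are tight as $t_0\to\infty$. So the laws of the processes $X(t_0+\cdot)$ are tight. Any limit point is a solution, and its law is $\rho$ at all times, by Theorem \ref{thm:line} again.
\end{proof}

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{lem:approx}]
The argument is the usual one for finite difference schemes (see \cite{gy} for real coefficients). Here the constants may depend on $\gamma$, $R$ and $T$. Let $p^\eps_t$ be the kernel of $e^{t(i+\gamma)\Delta_\eps}$ on $\eps\Z/2R\Z$. Since $\gamma>0$, its Fourier representation gives, uniformly in $\eps$ and $t\le T$,
\begin{equation}\label{kernel}
\eps\sum_x|p^\eps_t(x)|\le C,\qquad\eps\sum_x|\nabla_\eps p^\eps_t(x)|\le Ct^{-1/2}.
\end{equation}
It also shows that, for each $t>0$, $p_t^\eps$ and $\nabla_\eps p^\eps_t$ converge uniformly to the continuum kernel and to its derivative.

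Write $G(x,z)=-(i+\gamma)1_{\{|x|\le R-1\}}(V(x)z+\nabla U(z))$. Let $\tilde Y^\eps$ solve the linear lattice equation obtained from \eqref{eq:Y} by treating $G(x,Y)$, $F_0$ and $F_1$ as given forcing terms, with initial value $Y(0)$ and without reflection. We compare the mild formulations of the equations for $\tilde Y^\eps$ and $Y$. The function $Y(0)$ is continuous, and the forcing terms are a.s. bounded and piecewise continuous. By \eqref{kernel} and dominated convergence, the corresponding terms converge uniformly, a.s. The stochastic convolutions are Gaussian and converge pointwise in $L^2$. Their increments have variance at most $C(|t-t'|^{1/2}+|x-x'|)$, uniformly in $\eps$. By the Kolmogorov test, they converge uniformly in probability. Thus $\tilde Y^\eps\to Y$ uniformly, in probability.

Let $t_\eps$ be the first time at which $\max_x|Y^\eps_x-Y(\cdot,x)|$ reaches $1$, and let $L=\sup|Y|+1$. The event $\{L\le M/2\}$ has probability tending to $1$. On this event, up to time $t_\eps$, we have $\theta(Y^\eps_x)=1$ and $\nabla\theta(Y^\eps_x)=0$, and there is no reflection. Hence, by \eqref{kernel},
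$$
\max_x|Y^\eps_x-\tilde Y^\eps_x|(t)\le C\eps+C(L)\int_0^t\max_x|Y_x^\eps(t')-Y(t',x)|\,dt'
$$
for $t\le t_\eps\wedge T$, where $C(L)/C$ is a Lipschitz constant of $G(x,\cdot)$ on the disc of radius $L$. By Gronwall's lemma, $Y^\eps-Y$ tends to $0$ in probability, uniformly up to $t_\eps\wedge T$. In particular, $t_\eps>T$ with probability tending to $1$.
\end{proof}

\end{document}
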